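\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\def\S{\mathbb S}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\H{\mathcal H}

\begin{document}

\title[Rellich's problem for the Gauss curvature]{Rellich's problem for hypersurfaces of constant Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A round sphere in a hyperplane bounds, on each side of it, a small and a big hypersurface of every small constant Gauss curvature $K>0$. This paper studies whether other ovaloids in a hyperplane do the same, as Rellich's conjecture for the mean curvature would suggest. The answer is negative in every dimension $n\ge2$. For example, an ellipse with axis ratio greater than $24$ bounds no big solution when $K$ is small. For nearly round ovaloids, on the other hand, two solutions exist for every $K$ below the threshold of solvability. In general there is at most one big solution for small $K$, and its existence is decided, apart from a borderline case, by an obstacle problem for the Monge-Amp\`ere equation on $\R^n$.
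\end{abstract}

\maketitle

\section{Introduction and overview of the main results}\label{sec1}

A circle bounds two spherical caps of every sufficiently large radius on each side of its plane. Rellich conjectured that this is a general phenomenon for the mean curvature: a Jordan curve in $\R^3$ should bound both a small and a big surface of every sufficiently small nonzero constant mean curvature. The conjecture was proved by Brezis and Coron \cite{BC84}, and by Struwe \cite{Str86} and Steffen \cite{Ste86}.

The Plateau problem for the Gauss curvature has a well developed existence theory. Starting from the Dirichlet problem for Monge-Amp\`ere equations \cite{CNS84}, Guan and Spruck \cite{GS93} treated radial graphs. Later Guan and Spruck \cite{GS02} and Trudinger and Wang \cite{TW02} showed that the boundary of a locally strictly convex hypersurface of Gauss curvature greater than $K>0$ also bounds a hypersurface of constant Gauss curvature $K$. The solutions so obtained lie on the inner side of the given barrier, and in this sense they are small. Big solutions lie on the outer side and, as Smith points out in \cite{Smi}, the barrier gives no compactness for them. To our knowledge it has remained unknown whether they exist, even when the boundary is a non-circular ellipse. The goal of this paper is to answer this question for boundaries lying in a hyperplane.

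Let $n\ge2$, identify $\R^n$ with $\R^n\times\{0\}\subset\R^{n+1}$, and put $e=e_{n+1}$. Denote by $\D$ the set of convex bodies $D\subset\R^n$ whose boundary $\partial D$ in $\R^n$ is smooth and has positive principal curvatures. By $|E|$ we mean the Lebesgue measure of $E\subset\R^n$, and by $h_D$ the support function of $D$.

\begin{definition}\label{def-cap}
Let $D\in\D$ and $K>0$. A $K$-cap over $D$ is a convex body $\Omega\subset\R^n\times[0,\infty)$ such that $\Omega\cap\R^n=D$ and $\partial\Omega\setminus D$ is a smooth hypersurface of constant Gauss curvature $K$.
\end{definition}

Thus the hypersurface is smooth in the interior and Lipschitz up to its boundary $\partial D$. Convexity is a natural requirement. By a theorem of Ghomi \cite{Gho02}, a compact connected immersed hypersurface which is smooth up to the boundary $\partial D$ and has nonvanishing Gauss curvature is convex. Mirror images in $\R^n$ are not counted separately. The analogue of Rellich's conjecture is the following.

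\begin{problem}\label{prob}
Let $D\in\D$. Do there exist two different $K$-caps over $D$ for every sufficiently small $K>0$?
\end{problem}

Our first result gives a negative answer. Let $\beta_n=\int_{\S^{n-1}}|\theta_1|^{n+2}\,d\theta$.

\begin{theorem}\label{main1}
Let $D\in\D$ have diameter $d$ and circumradius $R_D$. Assume that
\begin{equation}\label{thin}
n^2(n+1)^2R_D^2\,|D|<2\beta_n\,(d/2)^{n+2}.
\end{equation}
Then, for every sufficiently small $K>0$, there is exactly one $K$-cap over $D$, and it is a graph over $D$.
\end{theorem}

As $R_D\le d$, condition \eqref{thin} holds whenever $|D|<c_nd^n$ for a suitable $c_n>0$. Since $\beta_2=3\pi/4$, it holds for every ellipse whose axis ratio is greater than $24$. No attempt has been made to optimize this number. For nearly round boundaries the answer is positive, and in the whole range of curvatures.

\begin{theorem}\label{main2}
There is $\delta_n>0$ with the following property. If $D\in\D$ and $\|h_D-1\|_{C^2(\S^{n-1})}<\delta_n$, then there is $K^*>0$ such that the number of $K$-caps over $D$ is zero for $K>K^*$, at least one for $K=K^*$, at least two for $0<K<K^*$, and exactly two for all sufficiently small $K$.
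\end{theorem}

The transition between the two behaviours is governed by an obstacle problem. Write $\mu_v$ for the Monge-Amp\`ere measure of a convex function $v$. We look for a convex function $v:\R^n\to\R$ such that
\begin{equation}\label{model}
\left\{
\begin{array}{l}
v\ge h_D,\quad v(0)=0,\quad G:=\{v=h_D\}\ \text{is compact},\\[1mm]
\mu_v=\mathbf 1_{\R^n\setminus G}\,dp+|G|\,\delta_0,\qquad \int_G p\,dp=0,\\[1mm]
\nabla v(p)-p-b\in L^2(\R^n)\ \text{ for some } b\in\R^n.
\end{array}\right.
\end{equation}
For any solution $D\subset\partial v(0)$, and hence $|G|=|\partial v(0)|\ge|D|$. If $0$ is an interior point of $G$, then $\partial v(0)=D$ and $|G|=|D|$. When $D$ is the unit ball, a solution is
\begin{equation}\label{ballsol}
v(p)=|p|\ \text{ for } |p|\le1,\qquad v(p)=\tfrac12(1+|p|^2)\ \text{ for } |p|\ge1.
\end{equation}

\begin{theorem}\label{main3}
For every $D\in\D$, problem \eqref{model} has a unique solution $v_D$. Let $G_D$ be its contact set. There is $K_0>0$ such that the following statements hold for $0<K<K_0$.\\
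$(\mathrm i)$ Exactly one $K$-cap over $D$ is a graph over $D$. There is at most one other $K$-cap $\Omega_K$, and if it exists along a sequence $K\to0$, then $K^{1/n}\Omega_K$ converges to the unit ball centered at $e$.\\
$(\mathrm{ii})$ If $0\in\operatorname{int}G_D$, then $\Omega_K$ exists.\\
$(\mathrm{iii})$ If $|G_D|>|D|$, then $\Omega_K$ does not exist.

Moreover, a body $D\in\D$ satisfies $|G_D|=|D|$ if and only if it is a Hausdorff limit of bodies in $\D$ satisfying the hypothesis of $(\mathrm{ii})$.
\end{theorem}

The only bodies left undecided are those with $|G_D|=|D|$ and $0\in\partial G_D$. By the last statement, they lie on the boundary of the class in (ii). We make no claim about them beyond (i). Nor do we determine the exact number of caps for intermediate values of $K$.

Our approach is to relax the boundary condition by allowing the base of the cap to be larger than $D$. The relaxed problem is a Minkowski problem with an obstacle. We solve it by the variational method of Minkowski and Aleksandrov (see \cite{Sch14}), maximizing the volume for given mean width. For the mean curvature, the use of a constraint to reach big solutions goes back to Wente \cite{Wen71}. Minkowski's theorem for measures with atoms was used by Alarc\'on and Souam \cite{AS16} to construct surfaces of constant Gauss curvature with planar boundary curves, which in their work are not prescribed. An obstacle problem for the Monge-Amp\`ere equation was studied by Savin \cite{Sav05}. Here the relaxed solutions form a single curve containing all $K$-caps, and the issue is whether their base grows. The Aleksandrov-Fenchel inequalities show that a big solution differs from a ball by an amount of the correct order, and a blow-up at its base leads to \eqref{model}.

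The paper is organized as follows. Section \ref{sec2} constructs the curve of relaxed solutions and describes its small end. The estimates at the big end are established in Section \ref{sec3}. Section \ref{sec4} solves \eqref{model} and contains the proofs of Theorems \ref{main1}--\ref{main3}. The interior regularity is proved in Section \ref{sec5}.

\section{Preliminaries and properties of generalized caps}\label{sec2}

We use standard facts about convex bodies from \cite{Sch14}. Let $\sigma$ be the spherical measure on $\S^n$, let $\omega=\sigma(\S^n)$, and let $B$ be the unit ball of $\R^{n+1}$. For a compact convex set $\Omega\subset\R^{n+1}$, denote by $h_\Omega$ its support function, by $F(\Omega,u)$ its face with outer normal $u$, by $V(\Omega)$ its volume, and by $S_\Omega$ its surface area measure. Put
\[M(\Omega)=\int_{\S^n}h_\Omega\,d\sigma .\]
The face $F(\Omega,u)$ is a single point for $\sigma$-almost all $u$. If $\Omega$ has interior points, $S_\Omega(E)$ is the $\H^n$-measure of $\bigcup_{u\in E}F(\Omega,u)$. The measure $S_\Omega$ depends weakly continuously on $\Omega$, and
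\[\int_{\S^n}u\,dS_\Omega=0,\qquad (n+1)V(L,\Omega[n])=\int_{\S^n}h_L\,dS_\Omega .\]
Minkowski's inequality states that $V(L,\Omega[n])^{n+1}\ge V(L)V(\Omega)^n$, with equality for convex bodies only when they are homothetic. By Aleksandrov's lemma, if $\Omega$ is a convex body and $f\in C(\S^n)$, the volume of the Wulff shape of $h_\Omega+tf$ has derivative $\int f\,dS_\Omega$ at $t=0$. The Aleksandrov-Fenchel inequality shows that, for a convex body $\Omega$, the form
\begin{equation}\label{AF}
q_\Omega(\alpha,\beta)=\frac{V(\alpha,\Omega[n])\,V(\beta,\Omega[n])}{V(\Omega)}-V(\alpha,\beta,\Omega[n-1])
\end{equation}
is positive semi-definite on differences of support functions.

We also need the following two facts, see \cite[Chapter 2]{Fig17}. Let $v,w$ be convex functions defined near the closure of a bounded open set $O\subset\R^n$. Then
\begin{align}
&v\le w\ \text{in } O,\quad v=w\ \text{on }\partial O\quad\Longrightarrow\quad\mu_w(O)\le\mu_v(O),\label{cp1}\\
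&\mu_v\ge\mu_w\ \text{in } O,\quad v\le w\ \text{on }\partial O\quad\Longrightarrow\quad v\le w\ \text{in } O.\label{cp2}
\end{align}
The chart at $u_0\in\S^n$ is the map $u(y)=(u_0+y)/\sqrt{1+|y|^2}$, $y\in u_0^\perp$. In this chart $d\sigma=(1+|y|^2)^{-(n+1)/2}dy$. The subdifferential of $w(y)=h_\Omega(u_0+y)$ at $y$ is the projection of $F(\Omega,u(y))$ onto $u_0^\perp$, so that
\begin{equation}\label{chart}
\mu_w(E)=\int_{u(E)}\langle u,u_0\rangle\,dS_\Omega(u).
\end{equation}

Translating $D$ adds a linear function to the solutions of \eqref{model} and does not change $G$. We may therefore assume throughout that $0$ is an interior point of $D$ in $\R^n$. Let $\A(D)$ be the set of compact convex sets $\Omega$ with $D\subset\Omega\subset\R^n\times[0,\infty)$, that is, with $h_\Omega\ge h_D$ and $h_\Omega(-e)=0$. The \emph{base} of $\Omega\in\A(D)$ is $\Omega\cap\R^n$. Its area is denoted by $a(\Omega)\ge|D|$. The \emph{contact set} of $\Omega$ is
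\[\Lambda(\Omega)=\{u\in\S^n: h_\Omega(u)=h_D(u)\}.\]
It contains $-e$, and it does not contain $e$ if $\Omega$ has interior points.

\begin{definition}\label{def-gen}
A convex body $\Omega\in\A(D)$ is a generalized cap over $D$ with parameter $\lambda>0$ if
\begin{equation}\label{gen}
S_\Omega=\lambda\,\sigma|_{\S^n\setminus\Lambda(\Omega)}+a(\Omega)\,\delta_{-e}.
\end{equation}
\end{definition}

For such a body, $\int u\,dS_\Omega=0$ becomes
\begin{equation}\label{closure}
\lambda\int_{\Lambda(\Omega)}u\,d\sigma=-a(\Omega)\,e .
\end{equation}
In particular $\sigma(\Lambda(\Omega))>0$.

\begin{lem}\label{contact}
Let $\Omega\in\A(D)$ be a convex body and $\Lambda=\Lambda(\Omega)$.\\
$(\mathrm i)$ If $u\in\Lambda$, the shortest arc from $-e$ to $u$ lies in $\Lambda$.\\
$(\mathrm{ii})$ If $\Lambda$ is a neighbourhood of $-e$, the base of $\Omega$ is $D$.\\
$(\mathrm{iii})$ If $S_\Omega=\lambda\sigma$ on $\S^n\setminus\Lambda$ and $S_\Omega\le\lambda\sigma$ on $\S^n\setminus\{-e\}$ for some $\lambda\ge0$, then $\lambda>0$ and $\Omega$ is a generalized cap.\\
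$(\mathrm{iv})$ $\Omega$ is a $K$-cap if and only if it is a generalized cap with parameter $1/K$ and base $D$.
\end{lem}

\begin{proof}
For $u\in\Lambda$ and $s,t\ge0$ one has $h_\Omega(su-te)\le sh_\Omega(u)=h_D(su-te)$, which gives (i). The face $F(\Omega,-e)$ is the subdifferential of $h_\Omega$ at $-e$, which gives (ii).

In (iii), $\lambda>0$ because $S_\Omega$ cannot be concentrated at one point. The set $Z$ of those $u\ne-e$ for which $F(\Omega,u)$ is not a point is $\sigma$-null, and hence $S_\Omega$-null. If $u\in\Lambda\setminus(Z\cup\{-e\})$, then $F(\Omega,u)=F(D,u)\subset\partial D$. As $\H^n(\partial D)=0$, we get $S_\Omega(\Lambda\setminus\{-e\})=0$, and \eqref{gen} follows.

Let $\Omega$ be a $K$-cap. Since $K>0$, every point of $\partial\Omega\setminus D$ is a face of $\Omega$. Hence the Gauss map takes $\partial\Omega\setminus D$ bijectively onto $\S^n\setminus\Lambda$, with Jacobian $K$. This is \eqref{gen} with $\lambda=1/K$. The converse is Lemma \ref{regular}.
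\end{proof}

The next lemma shows that the generalized caps form one curve.

\begin{lem}\label{curve}
For each $m>0$ there is exactly one generalized cap $\Omega_m=\Omega_m(D)$ with $M(\Omega_m)=M(D)+m$. It maximizes the volume among all $L\in\A(D)$ with $M(L)\le M(D)+m$.
\end{lem}

\begin{proof}
A maximizer $\Omega$ exists by the Blaschke selection theorem. The convex hull of $D$ and $(m/\omega)e$ is a competitor, so
\begin{equation}\label{vollow}
V(\Omega)\ge\frac{m|D|}{(n+1)\omega}>0 .
\end{equation}
Also $M(\Omega)=M(D)+m$, since otherwise $\Omega$ could be enlarged.

Let $\Lambda=\Lambda(\Omega)$ and $f=f_1+f_2$, where $f_1\ge0$ is continuous with $f_1(-e)=0$, $f_2\in C_c(\S^n\setminus\Lambda)$, and $\int f\,d\sigma=0$. For small $t>0$ the Wulff shape of $h_\Omega+tf$ belongs to $\A(D)$, and its support function is at most $h_\Omega+tf$. It is thus a competitor, and $\int f\,dS_\Omega\le0$. Taking $f_1=0$ shows that $S_\Omega=\lambda\sigma$ on $\S^n\setminus\Lambda$ for a constant $\lambda\ge0$. A general $f_1$ then gives $S_\Omega\le\lambda\sigma$ on $\S^n\setminus\{-e\}$. By Lemma \ref{contact}(iii), $\Omega$ is a generalized cap.

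Now let $\Omega$ be any generalized cap and $L\in\A(D)$. Since $h_L\ge h_\Omega$ on $\Lambda=\Lambda(\Omega)$,
\[(n+1)\big(V(L,\Omega[n])-V(\Omega)\big)=\lambda\int_{\S^n\setminus\Lambda}(h_L-h_\Omega)\,d\sigma\le\lambda\big(M(L)-M(\Omega)\big).\]
If $M(L)\le M(\Omega)$, Minkowski's inequality yields $V(L)\le V(\Omega)$, with equality only if $L=\Omega+x$. In that case $\langle x,e\rangle=0$, and $\langle x,u\rangle\ge0$ on $\Lambda$. By \eqref{closure}, $\int_\Lambda\langle x,u\rangle\,d\sigma=0$. As $\sigma(\Lambda)>0$, this forces $x=0$. So a generalized cap is the unique maximizer for its own value of $M$.
\end{proof}

Every generalized cap satisfies $M(\Omega)>M(D)$, and hence is some $\Omega_m$. We write $\lambda(m)$ for the parameter of $\Omega_m$.

\begin{lem}\label{cont}
Let $D_j\to D$ in $\D$ in the Hausdorff metric and $m_j\to m\in(0,\infty)$. Then $\Omega_{m_j}(D_j)\to\Omega_m(D)$, and the parameters converge. In particular, $\lambda(m)$ is continuous.
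\end{lem}

\begin{proof}
The bodies $\Omega_j=\Omega_{m_j}(D_j)$ are uniformly bounded. Let $\Omega$ be the limit of a subsequence. Then $\Omega\in\A(D)$, $M(\Omega)=M(D)+m$, and $\Omega$ has interior points by \eqref{vollow}. Each compact subset of $\S^n\setminus\Lambda(\Omega)$ is disjoint from $\Lambda(\Omega_j)$ for large $j$. The weak convergence of $S_{\Omega_j}$ now shows that the parameters converge to some $\lambda$, and that the hypotheses of Lemma \ref{contact}(iii) hold. Hence $\Omega=\Omega_m(D)$.
\end{proof}

The following barrier argument shows that contact is stable.

\begin{lem}\label{barrier}
Let $U\subset\R^n$ be open, and let $v_j\ge g_j$ be convex functions on $\R^n$. Assume that, for some constants $L,c>0$,
\[g_j\in C^2(U),\quad D^2g_j\le LI,\quad\det D^2g_j=0\ \text{ in } U,\]
and that $\mu_{v_j}\ge c\,dp$ on $U\cap\{v_j>g_j\}$. If $v_j-g_j\to0$ locally uniformly in $U$, then on each compact set $Q\subset U$ one has $v_j=g_j$ for all large $j$.
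\end{lem}

\begin{proof}
Choose $\tau>0$ with $2\tau(L+2\tau)^{n-1}\le c$, and $r>0$ such that the closed $r$-neighbourhood of $Q$ lies in $U$. For large $j$, $v_j-g_j\le\tau r^2$ on this neighbourhood. Given $p_0\in Q$, put $w=g_j+\tau|p-p_0|^2$. Then $\det D^2w\le c$ in $U$, and $v_j\le w$ on $\partial B_r(p_0)$. On $O=B_r(p_0)\cap\{v_j>w\}$ one has $\mu_{v_j}\ge\mu_w$, so $O$ is empty by \eqref{cp2}. Thus $v_j(p_0)\le g_j(p_0)$.
\end{proof}

The Hessian of $h_D$ in $\R^{n+1}\setminus\R e$ has rank $n-1$. So in any chart, away from $\pm e$, the Hessian of $h_D$ is degenerate, and it is locally bounded in terms of $\|h_D\|_{C^2(\S^{n-1})}$. In view of \eqref{chart}, Lemma \ref{barrier} applies to the support functions of generalized caps whose parameters are bounded away from zero. We say that $D_j\to D$ in $C^2$ if $h_{D_j}\to h_D$ in $C^2(\S^{n-1})$.

\begin{lem}\label{small}
Let $D_j\to D$ in $C^2$ and $m_j\to0$. Then the parameters of $\Omega_j=\Omega_{m_j}(D_j)$ tend to infinity, and $\Lambda(\Omega_j)\supset\{\langle u,e\rangle\le1/2\}$ for large $j$.

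For each $D\in\D$ there is $m_0>0$ such that $\lambda$ is injective on $(0,m_0)$ and, for $m<m_0$, $\Omega_m$ is a $(1/\lambda(m))$-cap which is a graph over $D$.
\end{lem}

\begin{proof}
Any limit of the $\Omega_j$ contains $D$ and has the same value of $M$. Hence $\Omega_j\to D$ and $S_{\Omega_j}\to|D|(\delta_e+\delta_{-e})$. In view of \eqref{gen}, the atom at $e$ forces the parameters to tend to infinity. Lemma \ref{barrier}, applied in finitely many charts, shows that $\{\langle u,e\rangle=1/2\}\subset\Lambda(\Omega_j)$ for large $j$. The first assertion now follows from Lemma \ref{contact}(i).

Fix $D$, and choose $m_0$ so that $\Lambda(\Omega_m)\supset\{\langle u,e\rangle\le1/2\}$ for $m<m_0$. Then $\Omega_m\subset D\times[0,\infty)$, and $\Omega_m$ is a cap by Lemma \ref{contact}. Suppose two of these caps have the same parameter, and let $w,w'$ be their support functions in the chart at $e$. The set $O=\{w>w'\}$ is bounded, and $w>h_D$ on $O$. By \eqref{gen} and \eqref{chart}, $\mu_w\ge\mu_{w'}$ in $O$. Thus $O$ is empty by \eqref{cp2}. By symmetry, $w=w'$.
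\end{proof}

\section{Estimates for big caps}\label{sec3}

In this section $D\subset RB$, and $C$ denotes constants depending only on $n$. Put
\[\varepsilon=\lambda(m)^{-1/n},\qquad\widetilde\Omega=\varepsilon\Omega_m,\qquad P=\varepsilon D,\qquad\Lambda=\Lambda(\Omega_m).\]
Then $\widetilde\Omega$ is a generalized cap over $P$ with parameter $1$ and contact set $\Lambda$. Define
\begin{gather*}
I=\int_\Lambda h_P\,d\sigma,\qquad\eta=\int_\Lambda\big(1+\langle u,e\rangle\big)\,d\sigma=\frac12\int_\Lambda|u+e|^2\,d\sigma,\\
W_k=\frac{V(\widetilde\Omega[k],B[n+1-k])}{V(B)},\qquad0\le k\le n+1 .
\end{gather*}
By \eqref{gen} and \eqref{closure}, the surface area of $\widetilde\Omega$ is $\omega-\eta$, and
\begin{equation}\label{ident}
(n+1)V(\widetilde\Omega)=M(\widetilde\Omega)-I,\qquad(n+1)V(P,\widetilde\Omega[n])=M(P)-I .
\end{equation}
Finally, write
\[h_{\widetilde\Omega}(u)=W_1+\langle z,u\rangle+\psi(u),\]
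where $z\in\R^{n+1}$ and $\psi$ is orthogonal in $L^2(\sigma)$ to the spherical harmonics of degrees $0$ and $1$.

\begin{lem}\label{big}
There is $C$ such that, for $m\ge CR$,
\begin{equation}\label{est1}
\varepsilon\le C/m,\qquad|W_1-1|\le C(\varepsilon R)^{n+2},
\end{equation}
and
\begin{equation}\label{est2}
\int_{\S^n}|\nabla\psi|^2\,d\sigma\le\frac{2n(n+1)}{n+2}\cdot\frac{\omega W_1(I-W_1\eta)}{\omega-\eta}\le C(\varepsilon R)^{n+2}.
\end{equation}
As $m/R\to\infty$, $\widetilde\Omega$ converges to $B+e$.
\end{lem}

\begin{proof}
By the Aleksandrov-Fenchel inequality, the ratios $x_k=W_k/W_{k-1}$ satisfy $x_1\ge x_2\ge\dots\ge x_{n+1}$. One has $x_1=W_1=M(\widetilde\Omega)/\omega$ and $W_n=1-\eta/\omega$. By \eqref{ident}, $W_{n+1}=W_1-I/\omega$. Therefore
\begin{equation}\label{gap}
0\le x_1-x_{n+1}=\frac{I-W_1\eta}{\omega-\eta}.
\end{equation}
Put $\delta=\varepsilon R/W_1=R\omega/M(\Omega_m)\le R\omega/m$. Since $h_P(u)\le\varepsilon R|u+e|$, \eqref{gap} and the Cauchy-Schwarz inequality give
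\[W_1\eta\le I\le W_1\delta\,\big(2\eta\,\sigma(\Lambda)\big)^{1/2}.\]
Thus $\eta\le2\delta^2\sigma(\Lambda)$. On the other hand, $\sigma(\{|u+e|\le r\})\le Cr^n$. So $|u+e|\ge\sigma(\Lambda)^{1/n}/C$ on at least half of $\Lambda$, and $\eta\ge\sigma(\Lambda)^{1+2/n}/C$. Consequently,
\[\sigma(\Lambda)\le C\delta^n,\qquad\eta\le C\delta^{n+2},\qquad I\le CW_1\delta^{n+2}.\]
For small $\delta$, \eqref{gap} now shows that $W_1(1-C\delta^{n+2})\le x_k\le W_1$ for all $k$. As $x_1\cdots x_n=W_n=1-\eta/\omega$, we get $|W_1-1|\le C\delta^{n+2}$. Hence $\delta$ is comparable to $\varepsilon R$, and \eqref{est1} follows.

For any convex body with support function $h$, one has $W_2=\omega^{-1}\int(h^2-|\nabla h|^2/n)\,d\sigma$. Hence
\[\int_{\S^n}\big(|\nabla\psi|^2-n\psi^2\big)\,d\sigma=n\omega(W_1^2-W_2)\le n\omega W_1(x_1-x_{n+1}).\]
Since $\int|\nabla\psi|^2\ge2(n+1)\int\psi^2$, the left side is at least $\frac{n+2}{2(n+1)}\int|\nabla\psi|^2$. Together with \eqref{gap}, this gives \eqref{est2}.

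As $m/R\to\infty$, we have $W_1\to1$ and $\psi\to0$ in $L^2$, so that $\widetilde\Omega-z\to B$. The origin belongs to $\widetilde\Omega$ and $\widetilde\Omega\subset\R^n\times[0,\infty)$. Thus $z\to e$.
\end{proof}

In particular $\lambda(m)\to\infty$ as $m\to\infty$. We next show that there is only one big generalized cap with a given parameter.

\begin{lem}\label{biguniq}
For each $D\in\D$ there is $m_1>0$ such that $\lambda$ is injective on $(m_1,\infty)$.
\end{lem}

\begin{proof}
Suppose that $m_1<m<m'$ and $\lambda(m)=\lambda(m')=\varepsilon^{-n}$. Below, $o(1)$ refers to $m_1\to\infty$. Put $L_t=\varepsilon\big((1-t)\Omega_m+t\Omega_{m'}\big)$ for $t\in[0,1]$, and
\begin{gather*}
\varphi=h_{L_1}-h_{L_0},\qquad\Delta=\int_{\S^n}\varphi\,d\sigma>0,\\
f(t)=V(L_t),\qquad g(t)=V(P,L_t[n]).
\end{gather*}
By Lemma \ref{big}, $f=V(B)+o(1)$ and $0\le g\le C\varepsilon R$ on $[0,1]$. Subtracting the two identities in \eqref{ident}, for $L_0$ and for $L_1$, gives
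\begin{equation}\label{diff}
\Delta=(n+1)\big(f(1)-f(0)\big)-(n+1)\big(g(1)-g(0)\big).
\end{equation}

As $\varphi\ge0$ on $\Lambda(\Omega_m)$, $\varphi\le0$ on $\Lambda(\Omega_{m'})$, and $\varphi(-e)=0$,
\[f'(0)=\int\varphi\,dS_{L_0}\le\Delta\le\int\varphi\,dS_{L_1}=f'(1).\]
The function $y=f^{1/(n+1)}$ is concave by the Brunn-Minkowski inequality. Hence, on $[0,1]$,
\begin{equation}\label{yprime}
\frac{\Delta}{n+1}f(1)^{-\frac n{n+1}}\le y'\le\frac{\Delta}{n+1}f(0)^{-\frac n{n+1}}.
\end{equation}
It follows that $f'=(1+o(1))\Delta$ on $[0,1]$. Using \eqref{yprime} once more, we obtain $y'(0)-y'(1)\le C\Delta\big(f(1)-f(0)\big)\le C\Delta^2$. In the notation of \eqref{AF}, $-y''=nf^{-n/(n+1)}q_{L_t}(\varphi,\varphi)$. Therefore
\[\int_0^1q_{L_t}(\varphi,\varphi)\,dt\le C\Delta^2 .\]
Moreover $q_{L_t}(h_P,h_P)\le g^2/f\le C(\varepsilon R)^2$, and
\[g'=nV(h_P,\varphi,L_t[n-1])=\frac{n\,gf'}{(n+1)f}-n\,q_{L_t}(h_P,\varphi).\]
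The Cauchy-Schwarz inequality for $q_{L_t}$ yields $|g(1)-g(0)|\le C\varepsilon R\Delta$. Now \eqref{diff} reads $\Delta=(n+1+o(1))\Delta$, which is impossible for large $m_1$.
\end{proof}

\begin{cor}\label{two}
For all sufficiently small $K>0$, the equation $\lambda(m)=1/K$ has exactly two solutions $m_-(K)<m_+(K)$. As $K\to0$, one has $m_-(K)\to0$ and $m_+(K)\to\infty$.
\end{cor}

\begin{proof}
The function $\lambda$ is continuous and positive on $(0,\infty)$, and it tends to infinity at both ends. It is injective near each end by Lemmas \ref{small} and \ref{biguniq}, and it is bounded on compact intervals.
\end{proof}

\section{Solutions to Rellich's problem}\label{sec4}

We first solve the obstacle problem \eqref{model}, by blowing up big generalized caps at their base. Theorem \ref{main3} is then proved in Section \ref{sec42}, and Theorems \ref{main1} and \ref{main2} in Section \ref{sec43}.

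\subsection{The obstacle problem}\label{sec41}

The following elementary fact will be used twice. If the gradients of a family of convex functions are bounded in $L^2$ on each ball, then the functions are uniformly Lipschitz on each ball. Indeed, after subtracting constants they are bounded in $L^1$ on each ball by the Poincar\'e inequality, and for convex functions this bounds the Lipschitz constants on smaller balls.

In particular, let $v$ be convex with $v(0)=0$ and $\nabla v-p-b\in L^2(\R^n)$. The gradient of $r^{-2}v(rp)$ converges to $p$ in $L^2_{\rm loc}$ as $r\to\infty$, and therefore
\begin{equation}\label{growth}
r^{-2}v(rp)\to|p|^2/2\quad\text{locally uniformly as } r\to\infty .
\end{equation}

\begin{proposition}\label{unique}
Problem \eqref{model} has at most one solution.
\end{proposition}

\begin{proof}
Let $v$ be a solution. Outside a large ball it solves $\det D^2v=1$ in the Aleksandrov sense, and hence in the viscosity sense. By the theorem of Caffarelli and Li \cite{CL03} on such exterior solutions (see also \cite{FMM99} for $n=2$), there are a positive definite matrix $A$, a vector $b'$ and constants $c,c'$ such that
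\[v(p)=\tfrac12\langle Ap,p\rangle+\langle b',p\rangle+c+c'\log\langle Ap,p\rangle+o(1)\quad\text{as }|p|\to\infty,\]
with $c'=0$ if $n\ge3$. By \eqref{growth}, $A=I$. The function $f=v-|p|^2/2-\langle b,p\rangle$ has finite Dirichlet integral. So, for almost every $\theta\in\S^{n-1}$ and all $r>1$,
\[|f(r\theta)-f(\theta)|\le\Big(\int_1^\infty|\partial_sf(s\theta)|^2s^{n-1}ds\Big)^{1/2}(\log r)^{1/2},\]
and the integral is finite. This forces $b'=b$ and $c'=0$.

Now let $v,v'$ be two solutions, with contact sets $G,G'$. By the above there is an affine function $\ell$ such that $\varphi=v-v'-\ell$ tends to $0$ at infinity. The signed measure
\[\mu=\mu_v-\mu_{v'}=(\mathbf 1_{G'}-\mathbf 1_G)\,dp+(|G|-|G'|)\,\delta_0\]
has compact support, and $\int\ell\,d\mu=0$ by \eqref{model}. For $t>0$ the sets $\{\varphi>t\}$ and $\{\varphi<-t\}$ are bounded. By \eqref{cp1}, $\mu(\{\varphi>t\})\le0\le\mu(\{\varphi<-t\})$. Integration in $t$ gives
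\[0\ge\int\varphi\,d\mu=\int(v-v')\,d\mu=\int_{G'}(v-h_D)\,dp+\int_G(v'-h_D)\,dp .\]
Both integrands are nonnegative. Hence $G$ and $G'$ differ by a null set, and $\mu=0$. Applying \eqref{cp2} on large balls, we get $\varphi=0$. Finally, $\ell=v-v'$ vanishes on $G\cap G'$, which has positive measure. So $v=v'$.
\end{proof}

\begin{proposition}\label{blowup}
Problem \eqref{model} has a solution $v_D$, and
\begin{equation}\label{energy}
\int_{\R^n}|\nabla v_D-p-b|^2\,dp\le\frac{2n(n+1)}{n+2}\int_{G_D}\Big(h_D-\frac{|p|^2}2\Big)\,dp .
\end{equation}
Let $D_j\to D$ in $\D$ in the Hausdorff metric and $m_j\to\infty$. Let $\Omega_j=\Omega_{m_j}(D_j)$ have parameter $\varepsilon_j^{-n}$, and put
\[v_j(p)=\varepsilon_j^{-1}h_{\Omega_j}(\varepsilon_jp,-1),\qquad p\in\R^n .\]
Then $v_j\to v_D$ locally uniformly, and $a(\Omega_j)\to|G_D|$.
\end{proposition}

\begin{proof}
By Proposition \ref{unique}, it is enough to find a subsequence along which $v_j$ converges to a solution of \eqref{model} satisfying \eqref{energy}, and $a(\Omega_j)$ converges to the measure of its contact set. We use the notation of Section \ref{sec3} for $\Omega_j$, with a fixed $R$. Then $\varepsilon=\varepsilon_j\to0$ and $W_1\to1$. Put
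\[s_j(p)=(1+\varepsilon^2|p|^2)^{-1/2},\qquad u=s_j(p)\,(\varepsilon p,-1),\]
so that $d\sigma=\varepsilon^ns_j^{n+1}dp$. The function $v_j$ is convex, $v_j(0)=0$ and $v_j\ge h_{D_j}$. With $G_j=\{v_j=h_{D_j}\}$, \eqref{gen} and \eqref{chart} give
\begin{equation}\label{muj}
\mu_{v_j}=s_j^{n+2}\,\mathbf 1_{\R^n\setminus G_j}\,dp+a(\Omega_j)\,\delta_0 .
\end{equation}

We first prove compactness. Denote by a prime the projection onto $\R^n$. For almost every $u$, the face $F(\widetilde\Omega,u)$ is the point $z+W_1u+\nabla\psi+\psi u$, and its projection is $\varepsilon\nabla v_j(p)$. With $b_j=z'/\varepsilon$, this means that
\[\nabla v_j-b_j-W_1s_j\,p=\varepsilon^{-1}(\nabla\psi)'+\psi\,s_j\,p .\]
By \eqref{est2} and $\int\psi^2\le\int|\nabla\psi|^2$, the square of the $L^2(B_r)$-norm of the last term is $O(\varepsilon^2)$ for each fixed $r$. Hence
\begin{equation}\label{L2}
\int_{B_r}|\nabla v_j-p-b_j|^2\,dp\le\varepsilon^{-n-2}\int_{\S^n}|\nabla\psi|^2\,d\sigma+o(1)\le CR^{n+2}+o(1).
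\end{equation}
So the functions $v_j-\langle b_j,\cdot\rangle$ are uniformly Lipschitz on each ball. As $0\in D_j\subset\partial v_j(0)$, the vectors $b_j$ are bounded. After passing to a subsequence, $b_j\to b$ and $v_j\to v$ locally uniformly, and then $\nabla v_j\to\nabla v$ almost everywhere. The limit is convex, with $v(0)=0$ and $v\ge h_D$. By \eqref{L2} and Fatou's lemma, $\nabla v-p-b\in L^2(\R^n)$.

By \eqref{growth}, there is $r_0$ such that $v>h_D$ for $|p|\ge r_0$. So $G=\{v=h_D\}$ is compact, and $v_j>h_{D_j}$ on $\partial B_{r_0}$ for large $j$. Lemma \ref{contact}(i) then shows that the whole of $\Lambda(\Omega_j)$ lies in our chart and corresponds to $G_j\subset B_{r_0}$. Thus \eqref{closure} becomes
\begin{equation}\label{closurej}
\int_{G_j}s_j^{n+2}\,dp=a(\Omega_j),\qquad\int_{G_j}p\,s_j^{n+2}\,dp=0 .
\end{equation}

Along a further subsequence, $\mathbf 1_{G_j}$ converges weak-$*$ in $L^\infty$ to some $\chi$, and $a(\Omega_j)$ converges to some $a$. Clearly $\chi=0$ almost everywhere off $G$. Monge-Amp\`ere measures are weakly continuous, so $\mu_v=(1-\chi)\,dp+a\delta_0$ by \eqref{muj}. If $v$ is differentiable at $p\in G\setminus\{0\}$, then $\nabla v(p)=\nabla h_D(p)\in\partial D$. The remaining points of $G\setminus\{0\}$ form a Lebesgue null set, which is $\mu_v$-null. As $|\partial D|=0$, we conclude that $\mu_v(G\setminus\{0\})=0$, that is, $\chi=\mathbf 1_G$. Passing to the limit in \eqref{closurej} gives $a=|G|$ and $\int_Gp\,dp=0$. Hence $v$ solves \eqref{model}.

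Finally,
\begin{align*}
\varepsilon^{-n-2}I&=\int_{G_j}h_{D_j}\,s_j^{n+2}\,dp\to\int_Gh_D\,dp,\\
\varepsilon^{-n-2}\eta&=\int_{G_j}\frac{1-s_j}{\varepsilon^2}\,s_j^{n+1}\,dp\to\int_G\frac{|p|^2}2\,dp .
\end{align*}
Together with \eqref{est2}, \eqref{L2} and Fatou's lemma, this proves \eqref{energy}.
\end{proof}

\begin{cor}\label{persist}
Let $D_j\to D$ in $C^2$, where $0\in\operatorname{int}G_D$, and let $m_j\to\infty$. Then $\Omega_{m_j}(D_j)$ has base $D_j$ for all large $j$.
\end{cor}

\begin{proof}
Choose $r>0$ with $B_{3r}\subset G_D$. On $U=\{r<|p|<3r\}$ one has $v_j-h_{D_j}\to0$ uniformly. The Hessians of $h_{D_j}$ are degenerate and uniformly bounded there. By \eqref{muj} and Lemma \ref{barrier}, $\partial B_{2r}\subset G_j$ for large $j$. Parts (i) and (ii) of Lemma \ref{contact} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}\label{sec42}

The existence and uniqueness of $v_D$ are given by Propositions \ref{unique} and \ref{blowup}.

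\begin{proof}[Proof of Parts $(\mathrm i)$--$(\mathrm{iii})$.]
By Lemmas \ref{contact}(iv) and \ref{curve} and Corollary \ref{two}, for small $K$ the only candidates for $K$-caps are $\Omega_{m_-(K)}$ and $\Omega_{m_+(K)}$. The first is a $K$-cap and a graph over $D$, by Lemma \ref{small}. By Lemma \ref{big}, $K^{1/n}\Omega_{m_+(K)}\to B+e$, so the second is not a graph over $D$. This proves (i).

The body $\Omega_{m_+(K)}$ is a $K$-cap exactly when its base is $D$. If $0\in\operatorname{int}G_D$, this is so for all small $K$ by Corollary \ref{persist}. If $|G_D|>|D|$, then by Proposition \ref{blowup} the area of the base exceeds $|D|$ for all small $K$. This proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of the last statement.]
Let $D_j\to D$ with $0\in\operatorname{int}G_{D_j}$. By Corollary \ref{persist}, applied to each $D_j$, there is $m_j\ge j$ such that $\Omega_{m_j}(D_j)$ has base $D_j$. Proposition \ref{blowup} gives $|G_D|=\lim|D_j|=|D|$.

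Conversely, assume that $|G_D|=|D|$. Then $\partial v_D(0)=D$. The Legendre transform $w$ of $v_D$ is finite by \eqref{growth}. It is nonnegative and superlinear, and it vanishes exactly on $D$. By Lemma \ref{regular2}, $w$ is smooth on $\R^n\setminus D$ with $\det D^2w=1$, and each $\nabla w(x)$ with $x\notin D$ is a subgradient of $w$ only at $x$. Hence, for $t>0$, the body $D_t=\{w\le t\}$ belongs to $\D$, and $D_t\to D$ as $t\to0$.

Let $v_t$ be the Legendre transform of $w_t=\max\{w-t,0\}$. Then $v_t\ge h_{D_t}$, $v_t(0)=0$ and $\partial v_t(0)=D_t$. A point $p$ belongs to $G_t=\{v_t=h_{D_t}\}$ exactly when it is a subgradient of $w_t$ at a point of $D_t$. So $G_t$ is compact, and
\[\R^n\setminus G_t=\nabla w(\R^n\setminus D_t).\]
Likewise $\R^n\setminus G_D=\nabla w(\R^n\setminus D)$. Thus $G_t$ is the disjoint union of $G_D$ and $\nabla w(D_t\setminus D)$, which gives
\[|G_t|=|D|+|D_t\setminus D|=|D_t|,\qquad\int_{G_t}p\,dp=\int_{D_t}\nabla w\,dx=0 .\]
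Here the last integral vanishes because $w$ is constant on $\partial D_t$. Off $G_t$ one has $v_t=v_D+t$, and the subgradients of $v_t$ at points of $G_t\setminus\{0\}$ lie in $\partial D_t$. Therefore $v_t$ solves \eqref{model} for $D_t$. Since $w_t\ge c\operatorname{dist}(\cdot,D_t)$ for some $c>0$, the ball $B_c$ lies in $G_t$. So $D_t$ satisfies the hypothesis of (ii).
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec43}

\begin{proof}[Proof of Theorem \ref{main1}]
We estimate both sides of \eqref{energy}. Let $x_0$ be the circumcenter of $D$. Since $\int_{G_D}p\,dp=0$,
\[\int_{G_D}\Big(h_D-\frac{|p|^2}2\Big)dp=\int_{G_D}\Big(h_{D-x_0}-\frac{|p|^2}2\Big)dp\le\frac{R_D^2}2\,|G_D|,\]
where we used $R_D|p|-|p|^2/2\le R_D^2/2$.

Write $p=r\theta$ with $\theta\in\S^{n-1}$, and put $H(\theta)=\max\{h_{D-b}(\theta),0\}$. As $D\subset\partial v_D(0)$, the monotonicity of $\partial v_D$ gives $\langle\nabla v_D(p),\theta\rangle\ge h_D(\theta)$ almost everywhere. Hence $|\nabla v_D-p-b|\ge H(\theta)-r$ for $r<H(\theta)$, and
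\[\int_{\R^n}|\nabla v_D-p-b|^2dp\ge\int_{\S^{n-1}}\int_0^{H}(H-r)^2r^{n-1}\,dr\,d\theta=\frac{2\int_{\S^{n-1}}H^{n+2}\,d\theta}{n(n+1)(n+2)} .\]
If $\theta_0$ is the direction of a diameter of $D$, then $H(\theta)+H(-\theta)\ge d\,|\langle\theta,\theta_0\rangle|$. By the convexity of $t\mapsto t^{n+2}$, we get $\int H^{n+2}d\theta\ge\beta_n(d/2)^{n+2}$. Inserting these bounds into \eqref{energy} yields
\[2\beta_n(d/2)^{n+2}\le n^2(n+1)^2R_D^2\,|G_D| .\]
So \eqref{thin} implies $|G_D|>|D|$. Parts (i) and (iii) of Theorem \ref{main3} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We claim that, if $\delta_n$ is small enough, every generalized cap over $D$ has base $D$. Otherwise there are bodies $D_j$ converging in $C^2$ to the unit ball $B^n$ of $\R^n$, and numbers $m_j>0$, such that the base of $\Omega_j=\Omega_{m_j}(D_j)$ is not $D_j$. We may assume that $m_j\to m\in[0,\infty]$.

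The case $m=0$ is excluded by Lemmas \ref{small} and \ref{contact}(ii). The case $m=\infty$ is excluded by Corollary \ref{persist}, since by \eqref{ballsol} the set $G_{B^n}$ is the unit ball.

Let $0<m<\infty$. The spherical caps with base $B^n$ are generalized caps, and on them $M$ takes every value greater than $M(B^n)$. By Lemma \ref{curve}, $\Omega_m(B^n)$ is one of them. So its contact set is a neighbourhood of $-e$. By Lemma \ref{cont}, $\Omega_j\to\Omega_m(B^n)$ and the parameters converge to a positive number. Lemma \ref{barrier}, applied in the chart at $-e$, shows that $\Lambda(\Omega_j)$ contains a small geodesic sphere about $-e$ for large $j$. By Lemma \ref{contact}, the base of $\Omega_j$ is $D_j$. This contradiction proves the claim.

By Lemma \ref{contact}(iv), the $K$-caps over $D$ now correspond bijectively to the solutions of $\lambda(m)=1/K$. The function $\lambda$ is continuous and positive on $(0,\infty)$, and tends to infinity at both ends. The theorem follows, with $K^*=1/\min\lambda$, from the intermediate value theorem and Corollary \ref{two}.
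\end{proof}

\section{Appendix: interior regularity}\label{sec5}

We use the following results of Caffarelli. Let $w$ be a convex function on an open convex set $U$, with $\mu_w=f\,dx$ and $f$ bounded between positive constants. If $\ell$ is a supporting affine function of $w$, then $\{w=\ell\}$ is either a single point or has no extreme point in $U$ \cite{Caf90a}. If $w$ is strictly convex, then $w\in C^{1,\alpha}_{\rm loc}$ \cite{Caf91}. If in addition $f$ is locally H\"older continuous, then so is $D^2w$ \cite{Caf90b}. Singular solutions are ruled out below by the convexity of $D$.

\begin{lem}\label{regular}
A generalized cap $\Omega$ over $D$ with parameter $1/K$ and base $D$ is a $K$-cap.
\end{lem}

\begin{proof}
Let $Z$ be the set of those $u\ne-e$ for which $F(\Omega,u)$ is not a point. Then $\sigma(Z)=S_\Omega(Z)=0$. For a Borel set $E\subset\partial\Omega\setminus D$, let $\nu(E)$ be the set of all outer unit normals at points of $E$. It does not contain $-e$, because the base is $D$. If $u\in\nu(E)\setminus Z$, then $F(\Omega,u)$ is a point of $E$, and so $u\notin\Lambda(\Omega)$. Therefore
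\[\H^n(E)=S_\Omega(\nu(E))=\sigma(\nu(E))/K .\]
Near any point of $\partial\Omega\setminus D$, write $\partial\Omega$ as the graph of a Lipschitz convex function $w$. The last identity says that, for Borel subsets $E'$ of its domain,
\begin{equation}\label{weak}
\int_{\partial w(E')}(1+|p|^2)^{-\frac{n+1}2}\,dp=K\int_{E'}(1+|\nabla w|^2)^{\frac12}\,dx .
\end{equation}
So $\mu_w$ has a density bounded between positive constants.

Suppose that a face $F(\Omega,u)$ is not a point and is not contained in $D$. The face is the convex hull of its extreme points and $D$ is convex, so some extreme point lies outside $D$. This contradicts \cite{Caf90a}. Hence each $w$ is strictly convex, and thus of class $C^{1,\alpha}_{\rm loc}$. Now \eqref{weak} becomes
\[\det D^2w=K(1+|\nabla w|^2)^{\frac{n+2}2},\]
with a H\"older continuous right side. By \cite{Caf90b} and Schauder theory, $w$ is smooth.
\end{proof}

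\begin{lem}\label{regular2}
Let $v$ solve \eqref{model} with $\partial v(0)=D$, and let $w$ be its Legendre transform. Then $w$ is smooth on $\R^n\setminus D$ and $\det D^2w=1$ there. For $x\notin D$, the vector $\nabla w(x)$ is a subgradient of $w$ only at $x$.
\end{lem}

\begin{proof}
Let $Z$ be the set of those $p\ne0$ at which $v$ is not differentiable. Then $|Z|=\mu_v(Z)=0$. Let $E\subset\R^n\setminus D$ be a Borel set and $E^*=\partial w(E)$. Since $\partial v(0)=D$, one has $0\notin E^*$. If $p\in E^*\setminus Z$, then $\nabla v(p)\in E$, and so $p\notin G$. Hence $|E^*|=\mu_v(E^*)=|E|$, that is, $\mu_w=dx$ on $\R^n\setminus D$.

The contact sets of $w$ with its supporting affine functions are the compact convex sets $\partial v(p)$. As in Lemma \ref{regular}, any such set which is not contained in $D$ is a single point. Thus $w$ is locally strictly convex outside $D$, and therefore smooth there.
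\end{proof}

\end{document}
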